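\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, tikz, url}

\newcommand\kh{\textit{Kh}}
\newcommand\zz{\mathbb{Z}}
\newcommand\zzt{\zz/2\zz}
\newcommand\dd{\mathcal{D}}
\newcommand\vo{\overline{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Mutation is a change of variables]{Mutation is a change of variables in odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Bloom's theorem that Conway mutation preserves the odd Khovanov complex over $\zz$. The isomorphism is an explicit linear substitution, read off from a checkerboard coloring of the mutated tangle. One formula covers all three axes of mutation and both the reduced and unreduced complexes, and the diagrams need not be connected.
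\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology $\kh(L)$ of an oriented link $L \subset S^3$ is built from the resolutions of a diagram, with one commuting variable of square zero for each circle \cite{kh}. Ozsv\'ath, Rasmussen and Szab\'o \cite{orsz} let these variables anticommute and obtained a second categorification of the Jones polynomial, odd Khovanov homology $\kh'(L)$. The two theories agree over $\zzt$, but over $\zz$ they respond differently to Conway mutation. Wehrli \cite{we1} found mutant links that $\kh$ tells apart, while Bloom \cite{bl} showed that connected mutant diagrams have isomorphic odd complexes. We give a direct proof of Bloom's theorem, in which connectedness plays no role:

\begin{theorem}
\label{thm:main}
If two oriented link diagrams differ by a mutation, then their odd Khovanov complexes are isomorphic as bigraded complexes over $\zz$, and so are their reduced complexes. In particular, mutant links have the same odd Khovanov homology.
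\end{theorem}

\begin{cor}
\label{cor:two}
Mutant links have the same Khovanov homology with coefficients in $\zzt$.
\end{cor}

\noindent Wehrli \cite{we2} proved the corollary independently of Bloom for component-preserving mutations, completing a strategy of Bar-Natan \cite{bar}. Later proofs of mutation invariance over $\zzt$ are due to Saltz \cite{sa} and to Kotelskiy, Watson and Zibrowius \cite{kwz1}. The last three authors have since shown that reduced Khovanov homology over any field is unchanged by mutation of knots \cite{kwz2}. These results concern the even theory and do not give Theorem \ref{thm:main}.

Bloom's argument rebuilds the reduced complex. He uses a spanning tree to find a resolution with one circle, presents the group at every other resolution in terms of the linking matrix of this one, and then adjusts orientations, axis by axis, so that mutation preserves the matrix. We need no preferred resolution, linking matrix or presentation. We keep the original complex and write down the isomorphism. When the tangle is turned by a half-turn $\rho$ of the plane, for instance, the variables outside the tangle are left alone, and the variable at a point $p$ inside it is replaced according to
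\begin{align}
\label{eqn:turn}
p \longmapsto o + \rho(o) - \rho(p),
\end{align}
where $o$ is any endpoint of the tangle. Bloom also proves mutation invariance of the Ozsv\'ath--Szab\'o spectral sequence, a separate result that we do not revisit.

\subsection{Organization}
In Section \ref{sec:change}, we define a \emph{change of variables} between two diagrams and construct one for every mutation. In Section \ref{sec:oddkh}, we recall the odd Khovanov complex and check, from its definition:

\begin{prop}
\label{prop:induce}
Let $\dd$ and $\dd'$ have the same numbers of positive and negative crossings. Then a change of variables from $\dd$ to $\dd'$ induces a bigraded isomorphism of odd Khovanov complexes, which restricts to an isomorphism of reduced complexes.
\end{prop}

\noindent Theorem \ref{thm:main} follows from these two steps, and Corollary \ref{cor:two} by reduction mod~2 \cite[Proposition 1.6]{orsz}.

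\subsection{Acknowledgements}
Three ideas are borrowed from \cite{bl}: following the classes of the crossing arcs through the cube, reversing some of these arcs according to their color, and recognizing faces of types $X$ and $Y$ by a linear relation. The last is Lemma \ref{lem:xy}, for which we include a proof. Formula \eqref{eqn:turn} is an integral analogue of the dot rotation in \cite{we2}, and the proof in \cite{kwz1} also rests on making mutation act by signs, there on a basis of cobordisms. Checkerboard colorings, in the form of Tait graphs, are applied to mutation in \cite{ck} and to odd Khovanov homology in \cite{dl}.

\section{A change of variables for mutant diagrams}
\label{sec:change}

For a compact 1-manifold $M$, let $V(M) = H_0(M;\zz)$ be the free Abelian group on its components, and let $\vo(M) = \widetilde H_0(M;\zz)$ consist of the elements with coefficient sum zero. We use the same letter for a point of $M$ and its class in $V(M)$. If $\gamma$ is a path in the plane from $p$ to $q$, we write $d\gamma = p - q$.

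Let $\dd$ be a link diagram with crossings $c_1,\dots,c_n$. Smoothing each crossing inside a small disk gives a resolution $\dd(I)$ for every $I \in \{0,1\}^n$. As in \cite{orsz}, we choose an arrow at each crossing $c_i$. It orients the short arc $a_i(I)$ that joins the two strands of $\dd(I)$ near $c_i$. When the smoothing at $c_i$ changes from 0 to 1, this arc makes a quarter turn, in a sense fixed once and for all (see Figure \ref{fig:crossing}).

Let $P(\dd)$ be the free Abelian group on the points of $\dd$ outside the crossing disks, so that every $V(\dd(I))$ is a quotient of $P(\dd)$. Let $\dd'$ be another diagram with $n$ crossings, with arcs $a_i'(I)$. A \emph{change of variables} from $\dd$ to $\dd'$ is a homomorphism $\varphi : P(\dd) \to P(\dd')$ that preserves coefficient sums and descends, for every $I$, to an isomorphism
\begin{align}
\label{eqn:change}
\varphi_I : V(\dd(I)) \to V(\dd'(I)) \quad \text{with} \quad \varphi_I\big(da_i(I)\big) = da_i'(I) \ \text{ for all } i.
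\end{align}

\begin{figure}[b]
\centering
\begin{tikzpicture}[scale=.8, thick]
\begin{scope}
\fill[black!20] (-1,1) -- (0,0) -- (1,1) -- cycle;
\fill[black!20] (-1,-1) -- (0,0) -- (1,-1) -- cycle;
\draw (-1,-1) -- (1,1);
\draw (-1,1) -- (-.15,.15);
\draw (.15,-.15) -- (1,-1);
\end{scope}
\begin{scope}[xshift=4cm]
\fill[black!20] (-1,1) .. controls (-.3,.3) and (-.3,-.3) .. (-1,-1) -- (1,-1) .. controls (.3,-.3) and (.3,.3) .. (1,1) -- cycle;
\draw (-1,1) .. controls (-.3,.3) and (-.3,-.3) .. (-1,-1);
\draw (1,1) .. controls (.3,.3) and (.3,-.3) .. (1,-1);
\draw[->] (-.475,0) -- (.475,0);
\end{scope}
\begin{scope}[xshift=8cm]
\fill[black!20] (-1,1) .. controls (-.3,.3) and (.3,.3) .. (1,1) -- cycle;
\fill[black!20] (-1,-1) .. controls (-.3,-.3) and (.3,-.3) .. (1,-1) -- cycle;
\draw (-1,1) .. controls (-.3,.3) and (.3,.3) .. (1,1);
\draw (-1,-1) .. controls (-.3,-.3) and (.3,-.3) .. (1,-1);
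\draw[->] (0,.475) -- (0,-.475);
\end{scope}
\end{tikzpicture}
\caption{\textbf{A crossing in standard position and its two smoothings.} The horizontal arc is black and the vertical arc is white, just as for the sides of the square $Q$.}
\label{fig:crossing}
\end{figure}

To describe a mutation, write $\dd = T \cup U$, where the tangle $T$ lies in the square $Q = [-1,1]^2$, the tangle $U$ lies outside it, and the two meet at the four corners. The half-turns about the coordinate axes of $\mathbb{R}^3$ all have the form
$$(x,y,z) \mapsto (\alpha x,\, \beta y,\, \alpha\beta z), \qquad \alpha,\beta \in \{\pm 1\}.$$
Fix one, let $T'$ be the image of $T$, and let $\rho(x,y) = (\alpha x, \beta y)$ be the induced symmetry of $Q$. The mutant diagram is $\dd' = T' \cup U$. It is oriented by keeping the orientation of $U$ and, if necessary, reversing all strands of $T'$. Neither the half-turn nor this reversal alters the sign of a crossing.

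We first treat a tangle $t \subset Q$ without crossings, that is, a disjoint union of circles and two arcs ending at the corners. Color its regions in checkerboard fashion, with the horizontal sides of $Q$ black and the vertical sides white. Let $B$ and $W$ be the closures of the black and white parts. A path with both ends on $t$ is \emph{black} if it lies in $B$ and \emph{white} if it lies in $W$. For such a path, set
\begin{align*}
\gamma^* = \begin{cases}
\alpha \cdot \rho(\gamma) & \text{if $\gamma$ is black,} \\
\beta \cdot \rho(\gamma) & \text{if $\gamma$ is white,}
\end{cases}
\end{align*}
where a factor of $-1$ reverses the direction of travel. Since $\rho$ multiplies horizontal vectors by $\alpha$ and vertical vectors by $\beta$, we have:
\begin{equation}
\label{eqn:translate}
\parbox{0.8\textwidth}{\emph{If $\gamma$ is a horizontal black segment or a vertical white segment, then $\gamma^*$ is a translate of $\gamma$, with the same direction.}}
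\end{equation}

\begin{prop}
\label{prop:flat}
There is an isomorphism $f : V(t) \to V(\rho t)$ such that $f(d\gamma) = d\gamma^*$ for every black or white path $\gamma$, and $f(p) = p$ for every corner $p$ of $Q$.
\end{prop}

\begin{proof}
Since $B \cup W = Q$ is contractible and $B \cap W = t$, the Mayer--Vietoris sequence shows that the inclusions induce an isomorphism
$$\vo(t) \cong \widetilde H_0(W) \oplus \widetilde H_0(B).$$
If $\gamma$ is black, then $d\gamma$ vanishes in $\widetilde H_0(B)$ and so lies in the first summand. If $\gamma$ is white, then $d\gamma$ lies in the second. Define an isomorphism $f : \vo(t) \to \vo(\rho t)$ by multiplying the first summand by $\alpha$ and the second by $\beta$, and then applying $\rho_*$. Thus $f(d\gamma) = d\gamma^*$. Fix a corner $o$ and extend $f$ to an isomorphism from $V(t) = \zz o \oplus \vo(t)$ to $V(\rho t) = \zz o \oplus \vo(\rho t)$ by setting $f(o) = o$.

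To handle the other corners, it suffices to show that $f(p - q) = p - q$ whenever a side $\gamma$ of $Q$ runs from $p$ to $q$. In other words, we need $d\gamma^* = d\gamma$ in $V(\rho t)$. By \eqref{eqn:translate}, either $\gamma^* = \gamma$ and we are done, or $\gamma^*$ is the opposite side, running in the same direction from $p'$ to $q'$. The two arcs of $\rho t$ are disjoint, so they join $p$ to $q$ and $p'$ to $q'$, or else $p$ to $p'$ and $q$ to $q'$. In both cases $p - q = p' - q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:induce}, we need only find a change of variables from $\dd$ to $\dd'$ for some choice of arrows. Color the regions of $T$ with the horizontal sides of $Q$ black. By a planar isotopy, put each crossing of $T$ in the standard position of Figure \ref{fig:crossing}: the strands are diagonal, with either one on top, and the upper and lower quadrants are black. Such a crossing is symmetric under all three half-turns, so the corresponding crossing of $T'$ is a translate of it. Give that crossing the translated arrow, and use the same arrows on $U$ in both diagrams. Each smoothing in Figure \ref{fig:crossing} is symmetric in the horizontal and vertical axes, so $T'(I) = \rho(T(I))$ for every $I$. Moreover, \eqref{eqn:translate} gives
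\begin{align}
\label{eqn:arcs}
a_i'(I) = a_i(I)^* \quad \text{for every crossing $c_i$ of $T$.}
\end{align}

Let $f_I : V(T(I)) \to V(T'(I))$ be given by Proposition \ref{prop:flat}. The group $V(\dd(I))$ is obtained from $V(T(I)) \oplus V(U(I))$ by identifying the two copies of each corner, and likewise for $\dd'$. Since $f_I$ fixes the corners, $f_I \oplus \mathrm{id}$ descends to an isomorphism $\varphi_I : V(\dd(I)) \to V(\dd'(I))$. It sends $da_i(I)$ to $da_i'(I)$, by \eqref{eqn:arcs} if $c_i$ is in $T$ and trivially if $c_i$ is in $U$.

It remains to see that a single map $\varphi$ induces every $\varphi_I$. For a generator $p \in P(\dd)$ lying on $U$, set $\varphi(p) = p$. For any other generator $p$, choose a path in $Q$ from $p$ to a corner $o$ that avoids the crossing disks and meets $T$ in finitely many points. These points cut it into paths $\gamma_1, \dots, \gamma_k$, each of which is black for all $I$ or white for all $I$. Set
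\begin{align}
\label{eqn:formula}
\varphi(p) = o + d\gamma_1^* + \dots + d\gamma_k^*.
\end{align}
This has coefficient sum one. Since $p = o + d\gamma_1 + \dots + d\gamma_k$, it represents $\varphi_I(p)$ for every $I$.
\end{proof}

\begin{rem}
When $\alpha = \beta = -1$, the colors are irrelevant and \eqref{eqn:formula} telescopes to \eqref{eqn:turn}. That formula also shows why the argument is special to the odd theory. Every linear combination of the generators of an exterior algebra has square zero, so any linear substitution is allowed. For commuting variables $p, q, r$ of square zero, we have instead $(p + q - r)^2 = 2(pq - pr - qr)$.
\end{rem}

\section{The induced map on odd Khovanov complexes}
\label{sec:oddkh}

We take the following definitions from \cite{orsz}. The odd Khovanov complex of $\dd$ has underlying group
$$C(\dd) = \bigoplus_{I \in \{0,1\}^n} \Lambda^* V(\dd(I)).$$
If $\dd$ has $n_+$ positive and $n_-$ negative crossings and $|I|$ is the sum of the entries of $I$, then $\Lambda^r V(\dd(I))$ lies in bidegree
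$$\big(\,|I| - n_-, \ \operatorname{rank} V(\dd(I)) - 2r + |I| + n_+ - 2n_-\big).$$
An edge of the cube from $I$ to $J$, changing the smoothing at $c_i$ from 0 to 1, carries the map $F^I_J : \Lambda^* V(\dd(I)) \to \Lambda^* V(\dd(J))$ given, for $p_1, \dots, p_r \in P(\dd)$, by
\begin{align}
\label{eqn:edge}
F^I_J(p_1 \wedge \dots \wedge p_r) = \begin{cases}
p_1 \wedge \dots \wedge p_r & \text{for a merge,} \\
da_i(J) \wedge p_1 \wedge \dots \wedge p_r & \text{for a split.}
\end{cases}
\end{align}

Now take a square face of the cube, with initial vertex $I$ and crossings $c_i$ and $c_j$. Its two composite maps vanish exactly when the ends of $a_i(I)$ and $a_j(I)$ alternate around a single circle. Up to isotopy in $S^2 = \mathbb{R}^2 \cup \{\infty\}$, there are two such configurations of a circle and two oriented arcs. They are called types $X$ and $Y$, and reversing either arc exchanges them. On any other face the composites are nonzero, and they anticommute (type $A$) or commute (type $C$).

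An \emph{edge assignment} $\epsilon$ gives each edge a sign, so that the product around a face is $+1$ for types $A$ and $X$ and $-1$ for types $C$ and $Y$. (One may exchange $X$ and $Y$ in this convention; our proof applies equally.) The differential is the sum of the maps $F^I_J$, weighted by $\epsilon$. The reduced complex is the subcomplex $\bigoplus_I \Lambda^* \vo(\dd(I))$, with a fixed shift in grading. Edge assignments exist, the complex is independent of $\epsilon$ and of the arrows up to isomorphism, and its homology is a link invariant \cite[Lemmas 1.2, 2.2, 2.3 and Theorem 1.3]{orsz}. The isomorphisms for a change of $\epsilon$ or of arrows multiply each summand by a sign, so they preserve the reduced complex.

\begin{proof}[Proof of Proposition \ref{prop:induce}]
Let $\varphi$ be a change of variables and put
$$\Phi = \bigoplus_I \Lambda^* \varphi_I : C(\dd) \to C(\dd').$$
Each $\varphi_I$ is an isomorphism, so $\dd(I)$ and $\dd'(I)$ have equally many circles. Hence $\Phi$ is an isomorphism of bigraded groups, and an edge is a merge for $\dd$ exactly when it is a merge for $\dd'$. Since $\varphi_I$ and $\varphi_J$ are both induced by $\varphi$, equations \eqref{eqn:change} and \eqref{eqn:edge} show that $\Phi$ intertwines the edge maps of the two cubes.

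It follows that the cubes have the same faces of type $A$, the same faces of type $C$, and the same faces with vanishing composites. By \eqref{eqn:change} and Lemma \ref{lem:xy} below, each face of the last kind also has the same type in both cubes. One edge assignment therefore serves for both diagrams, and with this choice $\Phi$ is an isomorphism of complexes. Finally, $\varphi_I$ preserves coefficient sums, so it carries $\vo(\dd(I))$ onto $\vo(\dd'(I))$.
\end{proof}

\begin{lem}
\label{lem:xy}
Consider a face of type $X$ or $Y$, with initial vertex $I$ and crossings $c_i$ and $c_j$. Let $J$ be obtained from $I$ by changing the smoothing at $c_i$. Then $da_j(J) = \pm\, da_i(J) \neq 0$ in $V(\dd(J))$, and the sign determines the type.
\end{lem}

\begin{proof}
Ignore the circles that meet neither arc. After an isotopy of $S^2$, the remaining circle of $\dd(I)$ is round and $a_i(I)$ is its vertical diameter, pointing up. The arc $a_j(I)$ lies in the complementary disk. It runs from the left half of the circle to the right half for one type, and from right to left for the other. In $\dd(J)$, the two halves have closed up into distinct circles. The arc $a_i(J)$ runs between them in a direction fixed by the quarter-turn convention, while $a_j(J) = a_j(I)$. So the two arcs run the same way for one type and opposite ways for the other.
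\end{proof}

\end{document}
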